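\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{The Localisation Length of Balanced Random\\
Quantum Walks on Trees is Infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Balanced Random Quantum Walks on the homogeneous tree of degree
$2d\geq4$. Asch and Joye showed, by enumerating decorated paths, that their
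localisation length is at least $2d^2+O(d)$. We give a simpler proof, in which
unitarity and an induction on time replace the enumeration. It shows that at
least one third of the disorder averaged probability escapes to infinity, so
that the localisation length is in fact infinite for every $d\geq2$. We also
recover in a few lines their two bounds for the cubic lattice.
\end{abstract}

\section{Introduction}

Random Quantum Walks are discrete time counterparts of the Anderson model. A
particle with an internal state moves on a graph according to a unitary coin
matrix, and picks up a static random phase on each edge it crosses. These walks
localise in one dimension \cite{JM}, and also on other graphs in regimes that
correspond to strong disorder \cite{J,JSW}. On trees, Hamza and Joye \cite{HJ}
proved localisation for coins near some permutation matrices, and
delocalisation for coins near others. Extended states on trees are known for
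the Anderson model too, see \cite{Kl,AW} and the recent short proofs
\cite{JLW,JL}, and random phase scattering models on trees have been studied in
the physics literature \cite{Sh,CS}.

This note concerns the Balanced Random Quantum Walks, or BRQWs, of Asch and
Joye \cite{AJ}. Their phases are uniformly distributed and all entries of their
coin have the same modulus, which places them outside the perturbative regimes
of \cite{HJ}. The main theorem of \cite[Section 3.2]{AJ} states that on the
tree $\cT_{2d}$, $d\geq2$, the averaged exponential moment of the position at
time $n$, denoted by $S_n(\alpha)$, satisfies
\begin{equation}\label{AJ}
\limsup_{n\to\infty}S_n(\alpha)=\infty\quad\text{if}\quad
\alpha\geq\alpha_d:=
\ln\frac{1-1/(2d)+1/(2d)^2}{(1-1/(2d))(1-1/(2d)^2)} .
\end{equation}
Hence the localisation length obeys $\cL\geq1/\alpha_d=2d^2+O(d)$. Their proof,
the only one we know of, keeps the paths that interfere with no other path.
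Subadditivity relates the growth of the resulting partition function to the
divergence of a susceptibility. The latter is estimated by counting geodesics
decorated with excursions and summing a triple series.

Our goal is to obtain \eqref{AJ} without counting excursions. Unitarity says
that the probability of returning from a branch and the probability of staying
in it add up to one, and either outcome helps the walker to escape. Indeed, it
steps forward with probability at least $3/4$. If it comes back, it gets a
second chance: with probability at least $1/2$ it enters a new branch, whose
phases are independent of those met so far. So if each forward branch retains
the walker with probability at least $1/3$, the branch containing them does so
with probability at least
\begin{equation}\label{idea}
\frac34\Big(\frac13+\frac23\cdot\frac12\cdot\frac13\Big)=\frac13 .
\end{equation}
This classical computation is legitimate because the scenarios involved do not
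interfere on average.

We define the model in Section \ref{model}. In Section \ref{tree} we turn
\eqref{idea} into an induction, and deduce in Theorem \ref{main} that
$S_n(\alpha)\to\infty$ for \emph{every} $\alpha>0$. This contains \eqref{AJ}
and gives $\cL=\infty$. Section \ref{lattice}, which is not needed for the
tree, gives short proofs of the two bounds of \cite{AJ} on $\Z^d$.

The proofs are self-contained, but several ingredients are borrowed. The
orthogonality in Lemma \ref{orth} is the starting point of \cite{AJ}, and the
second chance is a version of their decorations. The first return amplitudes
and their conservation law \eqref{cons} are as in the recurrence theory of
Gr\"unbaum, Vel\'azquez, Werner and Werner \cite{GVWW}. Recursion over
independent branches goes back, for disordered systems, to \cite{ACAT}, and our
induction imitates the usual proof of survival for a branching process.

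\section{Balanced Random Quantum Walk}\label{model}

\subsection{The walk on oriented edges}

Put $q=2d$. Let $\G^d$ be $\cT_{2d}$ or $\Z^d$, seen as the Cayley graph of the
free group, or of the free abelian group, for the alphabet
$A_{2d}=\{a_1^{\pm1},\dots,a_d^{\pm1}\}$. Its root is the neutral element $e$.

\begin{definition}
Let $C\in U(q)$ satisfy $|C_{\tau\sigma}|^2=1/q$ for all
$\tau,\sigma\in A_{2d}$, and let $\omega_{x,\tau}$, for $x\in\G^d$ and
$\tau\in A_{2d}$, be independent and uniform on $[0,2\pi)$. The associated BRQW
is the unitary operator $U=U_\omega(C)$ on $\cK=l^2(\G^d)\otimes\C^{q}$ given by
\[
U\,x\otimes\sigma=\sum_{\tau\in A_{2d}}
e^{i\omega_{x\tau,\tau}}\,C_{\tau\sigma}\;x\tau\otimes\tau .
\]
\end{definition}

We identify the basis vector $x\otimes\tau$ with the oriented edge from
$x\tau^{-1}$ to $x$. Oriented edges are denoted by $f,g,h$, and $\bar f$ is $f$
reversed. The matrix element $U_{gf}=\bra g|Uf\ket$ vanishes unless $g$ starts
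where $f$ ends. In that case it is $e^{i\omega_g}$ times a deterministic number
of modulus $q^{-1/2}$.

\subsection{Localisation length}

Let $|X|$ multiply $x\otimes\tau$ by $|x|$, which is the distance to the root
on the tree, and the $l^1$ or $l^\infty$ norm on the lattice. Fix any initial
coin state $\tau_0\in A_{2d}$ and set
\[
S_n(\alpha)=\E\,\|e^{\alpha|X|/2}\,U^n\,e\otimes\tau_0\|^2 .
\]

\begin{definition}
The localisation length $\cL\in[0,\infty]$ is given by
\[
1/\cL=\sup\Big\{\alpha\geq0\ :\ \sup_{n\in\Z}S_n(\alpha)<\infty\Big\}.
\]
\end{definition}

\section{From BRQW to Survival Probabilities}\label{tree}

A \emph{path} of length $n$ from $f=f_0$ is a sequence $(f_1,\dots,f_n)$ of
oriented edges in which $f_j$ starts where $f_{j-1}$ ends. For a set $\Gamma$
of such paths, put
\[
\Psi(\Gamma)=\sum_{(f_1,\dots,f_n)\in\Gamma}
U_{f_nf_{n-1}}\cdots U_{f_1f_0}\;f_n\ \in\cK .
\]
When $\Gamma$ contains all of them, $\Psi(\Gamma)=U^nf$.

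\begin{definition}
As in \cite{AJ}, the \emph{phase content} of a path records how many times each
oriented edge occurs among $f_1,\dots,f_n$. We call a subset of $\Gamma$
\emph{saturated} if, for paths in $\Gamma$, membership of the subset depends
only on the phase content.
\end{definition}

\begin{lem}\label{orth}
If $\Gamma_1,\dots,\Gamma_m$ are disjoint saturated subsets of $\Gamma$, then
\[
\E\|\Psi(\Gamma)\|^2\geq\sum_{j=1}^m\E\|\Psi(\Gamma_j)\|^2 .
\]
\end{lem}

\begin{proof}
A path contributes a deterministic vector times
$e^{i(\omega_{f_1}+\dots+\omega_{f_n})}$. Paths with different phase contents
thus give orthogonal contributions for the scalar product
$\E\bra\cdot|\cdot\ket$. Apply Pythagoras' theorem to the partition of $\Gamma$
into the $\Gamma_j$ and the remaining paths.
\end{proof}

\subsection{Lower bound on the survival probability}

For the rest of this section the graph is $\cT_{2d}$, with $q=2d\geq4$. Cutting
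an edge $f$ splits the tree in two, and the \emph{branch} $B_f$ is the part that
contains the end of $f$. Define
\[
P_f=\I-|f\ket\bra f|-|\bar f\ket\bra\bar f|,\qquad
\psi_n^f=(P_fU)^nf,\qquad
r_k^f=\bra\bar f|U\psi_{k-1}^f\ket ,
\]
for $n\geq0$ and $k\geq1$. Thus $\psi^f_n$ is the sum over the paths of length
$n$ from $f$ that stay in $B_f$, and $r_k^f$ is the amplitude of leaving $B_f$
for the first time at step $k$. Both $\psi_n^f$ and $|r_k^f|$ depend only on the
phases inside $B_f$. Closed paths on a tree have even length, so $r_k^f=0$ for
even $k$.

The only exit from $B_f$ is $\bar f$, so $U\psi^f_{k-1}$ is the orthogonal sum
of $\psi_k^f$ and $r_k^f\bar f$. By unitarity, the \emph{survival probability}
$u_n^f=\E\|\psi_n^f\|^2$ satisfies
\begin{equation}\label{cons}
u_n^f+\sum_{k=1}^n\E|r_k^f|^2=1 .
\end{equation}

\begin{prop}\label{surv}
For every oriented edge $f$ and every $n\geq0$, we have $u_n^f\geq1/3$.
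\end{prop}

\begin{proof}
We have $u_0^f=1$. Assume the bound for all edges and all times up to $n$. If
$n$ is odd, then $u^f_{n+1}=u^f_n$ by \eqref{cons}. So let $n$ be even.

Let $v$ be the end of $f$, and let $g$ and $h$ range over the $q-1$ edges other
than $\bar f$ that start at $v$. Among the paths of length $n+1$ from $f$ that
stay in $B_f$, consider the following disjoint sets.
\begin{itemize}
\item $\Gamma_g$: the path leaves $v$ by $g$ and does not return to $v$.
\item $\Gamma_{g,h,k}$, for $h\neq g$ and $1\leq k<n$: the path leaves $v$ by
$g$, first returns to $v$ after $k$ further steps, then leaves by $h$ and does
not return again.
\end{itemize}
These sets are saturated. Indeed, a path is in $\Gamma_g$ if and only if, of
the edges starting or ending at $v$, it uses only $g$, once. It is in
$\Gamma_{g,h,k}$ if and only if it uses of these edges only $g,\bar g,h$, once
each, and makes $k-1$ steps inside $B_g$. The order $g,\bar g,h$ is then forced,
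because $\bar h$ is not used.

Cutting the paths at their visits to $v$ gives
\[
\Psi(\Gamma_g)=U_{gf}\,\psi_n^g,\qquad
\Psi(\Gamma_{g,h,k})=U_{gf}\,r_k^g\,U_{h\bar g}\,\psi^h_{n-k-1} .
\]
The branches $B_g$ and $B_h$ are disjoint, so $|r_k^g|$ and $\psi^h_{n-k-1}$ are
independent. Lemma \ref{orth} therefore yields
\begin{equation}\label{rec}
u_{n+1}^f\geq\frac1q\sum_g\Big(u_n^g+
\sum_{k=1}^{n-1}\E|r_k^g|^2\cdot\frac1q\sum_{h\neq g}u^h_{n-k-1}\Big).
\end{equation}
By the induction hypothesis,
$\frac1q\sum_{h\neq g}u^h_{n-k-1}\geq\frac{q-2}{3q}\geq\frac16$. Since $n$ is
even, \eqref{cons} gives $\sum_{k=1}^{n-1}\E|r_k^g|^2=1-u_n^g$. Using finally
$u_n^g\geq1/3$, we get
\[
u_{n+1}^f\geq\frac1q\sum_g\frac{1+5u_n^g}{6}
\geq\frac{q-1}{q}\cdot\frac49\geq\frac13 . \qedhere
\]
\end{proof}

\subsection{Divergence of $S_n(\alpha)$ on $\cT_{2d}$}

It remains to see that the surviving part of the wave leaves every ball. Let
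$Q_R$ be the projection onto the span of the $x\otimes\tau$ with $|x|\geq R$.

\begin{thm}\label{main}
For any BRQW on $\cT_{2d}$, $d\geq2$, any $\tau_0\in A_{2d}$ and any $R>0$,
\begin{equation}\label{escape}
\liminf_{n\to\infty}\E\|Q_R\,U^n\,e\otimes\tau_0\|^2\geq\frac13 .
\end{equation}
Consequently, $\lim_{n\to\infty}S_n(\alpha)=\infty$ for every $\alpha>0$, and
$\cL=\infty$. In particular \eqref{AJ} holds, since $\alpha_d>0$.
\end{thm}

\begin{proof}
Let $f=e\otimes\tau_0$. Fix an oriented edge $g$ and put
$\varphi_n=(U^*P_f)^ng$. As $P_ff=0$,
\[
|\bra g|\psi_n^f\ket|^2=|\bra\varphi_n|f\ket|^2
\leq\|\varphi_n\|^2-\|P_f\varphi_n\|^2
=\|\varphi_n\|^2-\|\varphi_{n+1}\|^2 .
\]
The right side telescopes, so $\sum_n\E|\bra g|\psi^f_n\ket|^2\leq1$ and the
terms of this series tend to zero. Only finitely many edges $g$ end in the ball
$\{|x|<R\}$. Hence Proposition \ref{surv} gives
$\liminf_n\E\|Q_R\psi_n^f\|^2\geq1/3$.

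Among the paths of length $n$ from $f$ that end outside this ball, those that
avoid $f$ and $\bar f$ form a saturated subset. By Lemma \ref{orth},
$\E\|Q_RU^nf\|^2\geq\E\|Q_R\psi_n^f\|^2$, which proves \eqref{escape}. It
follows that $\liminf_nS_n(\alpha)\geq e^{\alpha R}/3$ for every $R$.
\end{proof}

\begin{rems}
i) The induction works with any $c\in(0,1]$ in place of $1/3$ for which
$\frac{q-1}{q}\big(1+\frac{q-2}{q}(1-c)\big)\geq1$. Thus \eqref{escape} holds
with the constant $1-\frac{q}{(q-1)(q-2)}$, which tends to one as
$d\to\infty$. For $d=1$ there is no second branch to enter, in agreement with
the localisation proved in \cite{JM}.

ii) The threshold $\alpha_d$ can be recognised in this condition, where $1-c$
plays the role of a return probability. The excursions that go straight out
and back, which are those counted in \cite{AJ}, contribute
$\rho=\sum_{j\geq0}(q-1)^jq^{-2j-1}$ to the return probability, and
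$\frac{q-1}{q}\big(1+\frac{q-2}{q}\rho\big)=e^{-\alpha_d}$.
\end{rems}

\section{Localisation Length on $\Z^d$ and Self-Avoiding Walks}\label{lattice}

Let $c_n(x)$ be the number of self-avoiding walks of length $n$ from $0$ to $x$
in $\Z^d$, and write $x_L=(L,0,\dots,0)$. The correlation length $\xi_d(z)$ of
self-avoiding walks is defined by
\[
\frac1{\xi_d(z)}=\liminf_{L\to\infty}\,-\frac1L\ln\sum_{n\geq1}c_n(x_L)z^n .
\]
The following bounds are due to Asch and Joye \cite[Sections 3.3 and 4]{AJ}.

\begin{prop}
For any BRQW on $\Z^d$, $d\geq1$, we have $\cL\geq1/\ln2$ for the $l^1$ norm,
and $\cL\geq\xi_d(1/(2d))$ for both the $l^1$ and the $l^\infty$ norm.
\end{prop}

\begin{proof}
A self-avoiding path is determined by its phase content. Lemma \ref{orth},
applied for each $x$ to the paths ending at $x$, gives
\begin{equation}\label{saw}
S_n(\alpha)\geq q^{-n}\sum_{x\in\Z^d}c_n(x)\,e^{\alpha|x|} .
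\end{equation}
The $d^n$ paths that use only positive coordinate directions are self-avoiding
and end at $l^1$ distance $n$. So $S_n(\alpha)\geq(e^\alpha/2)^n$ for that
norm, which is the first bound.

For the second, let $\alpha\geq0$ be such that $K=\sup_nS_n(\alpha)<\infty$.
Then $q^{-n}c_n(x_L)\leq Ke^{-\alpha L}$ by \eqref{saw}. We use this for
$n\leq L^2$, and the bound $c_n(x_L)\leq q(q-1)^{n-1}$ for $n>L^2$, to get
\[
\sum_{n\geq1}q^{-n}c_n(x_L)\leq KL^2e^{-\alpha L}+q\,(1-1/q)^{L^2} .
\]
Hence $\alpha\leq1/\xi_d(1/q)$.
\end{proof}

\end{document}
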